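\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\Pocc}{P_B^{\rm occ}}
\newcommand{\Psym}{P_B^{\rm sym}}
\newcommand{\V}{\mathcal V_N}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title{Cosmological Magnetic Fluctuations: Optimal Bounds from Matsubara Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact range that spectral positivity allows for the equilibrium magnetic power spectrum when the photon propagator is known at zero frequency and at the first $N$ Matsubara frequencies. For every $N$ the endpoints are explicit Gauss and Radau sums. The reason is that the Bose kernel stays completely monotone when its Matsubara poles are removed. Zahed's two-moment bounds, including the Falk--Bruch inequality, form the lowest level of the construction, and the next level strictly improves all four of them. The bounds on the occupied power need no ultraviolet moment, so they cover the inclusive QCD continuum, for which that moment diverges. We also prove that the largest possible width of the optimal interval, relative to the classical power, is asymptotic to $\pi\beta/\ln N$, where $\beta=0.2801\ldots$ is Bernstein's constant. In Zahed's QCD benchmark, one Matsubara value narrows the occupied interval by a factor of about 770.
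\end{abstract}
\maketitle

\section{Introduction}
Positivity of a spectral density turns a few Euclidean numbers into rigorous limits on real-time observables. This idea underlies moment bounds in statistical mechanics~\cite{Gordon,FalkBruch,Huo} and bootstrap methods for lattice correlators~\cite{Lawrence,Abbott,Mutzel}. For thermal magnetic fluctuations, we show that the resulting optimization problem has an exact solution.

The magnetic spectrum of an equilibrium plasma is a Bose-weighted integral of the photon spectral function~\cite{Boyanovsky,Lemoine,CableTajima}. Zahed~\cite{Zahed} recently bounded it by a static moment $S$ and an ultraviolet moment $C$. Two difficulties remain. The upper bound on the occupied power is the classical value, which exceeds the direct result by a factor of 26 in his QCD benchmark. The lower bound needs $C<\infty$, and he notes that this fails for the inclusive QCD continuum. Ref.~\cite{Zahed} also leaves open how to obtain the inputs from QCD without a spectral model.

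We use the propagator at Matsubara frequencies as input and obtain two main results. The first is the optimal interval for any number of consecutive Matsubara values, with or without sum rules and a frequency threshold. The quadrature theory behind it is classical~\cite{KarlinStudden,Gautschi}. It applies only under a sign condition, which we prove for the Bose kernel at all orders. The second result is the asymptotic width of this interval, including its constant. The bounds converge to the true power for every spectrum, and no method using only positivity and the same data has a smaller worst-case error.

The lowest levels already remove both difficulties. Three Euclidean values confine the occupied power to an interval that closes as the electromagnetic coupling vanishes. Its width is controlled by one ultraviolet-finite integral of the Euclidean current correlator.

Section~\ref{sec:spectrum} fixes the notation, and Sec.~\ref{sec:bounds} gives the bounds and their convergence rate. Section~\ref{sec:qcd} relates the inputs to QCD, and Sec.~\ref{sec:numbers} revisits the examples of Ref.~\cite{Zahed}. Complete proofs, related work and model inputs are in the appendices.

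\section{Equilibrium spectrum and Matsubara data}\label{sec:spectrum}
We follow the conventions of Ref.~\cite{Zahed}. The epoch, the temperature $T>0$ and the physical momentum $k$ are fixed, and all powers are physical powers per transverse polarization. With $u=\omega^2$ and $n_B(x)=(e^x-1)^{-1}$, the fluctuation--dissipation relation gives the occupied and symmetric powers
\begin{equation}
\begin{aligned}
\Pocc&=k^2\int h(u)\,d\nu, & h(u)&=\sqrt u\,n_B(\sqrt u/T),\\
\Psym&=k^2\int\phi(u)\,d\nu, & \phi(u)&=h(u)+\tfrac12\sqrt u,
\end{aligned}\label{powers}
\end{equation}
where $h(0)=\phi(0)=T$. The positive measure is
\begin{equation}
d\nu=\frac2\pi\frac{\im G^R}{\omega}\,d\omega
\qquad\text{or}\qquad
d\nu=\frac{8\pi\alpha}{\omega}\rho_T|G^R|^2d\omega.
\label{measures}
\end{equation}
The first form describes the full field, with transverse retarded propagator $G^R$. The second describes the contribution of one current, with spectral density $\rho_T$. Our bounds apply to both. We take $\nu$ to be finite and supported on $u\ge u_0$. Here $u_0=\omega_{\rm th}^2$ if a threshold is known, and $u_0=0$ otherwise.

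In terms of $S=\int d\nu$, $C=\int u\,d\nu$ and $\bar u=C/S$, the bounds of Ref.~\cite{Zahed} are
\begin{equation}
h(\bar u)\le\frac{\Pocc}{k^2S}\le h(u_0),\qquad
T\le\frac{\Psym}{k^2S}\le\phi(\bar u).
\label{old}
\end{equation}
The last one is the Falk--Bruch inequality~\cite{FalkBruch}.

Let $\omega_n=2\pi nT$ and $a_n=\omega_n^2$. Our inputs are
\begin{equation}
G_0=S,\qquad G_n=\int\frac{u}{u+a_n}\,d\nu\quad(n\ge1).
\label{data}
\end{equation}
They are finite whenever $S$ is. For the full field, the unsubtracted dispersion relation used in Ref.~\cite{Zahed} gives $G_n=G^R(i\omega_n,k)$, the Euclidean propagator. For one current, the $G_n$ are integrals of that current's own measure.

\section{Optimal positivity bounds}\label{sec:bounds}
Fix integers $N\ge0$ and $M\ge\max(N,1)$. The data of level $(N,M)$ are $G_0,\dots,G_N$ together with the sum rules $\int u^jd\nu<\infty$ for $1\le j\le M-N$. Thus $M=N$ uses Matsubara values alone, and $M=N+1$ adds $C$. Define
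\begin{equation}
Q_N(u)=\prod_{n=1}^N\Bigl(1+\frac u{a_n}\Bigr),\qquad
s_j=\int\frac{u^j}{Q_N(u)}\,d\nu.
\end{equation}
By partial fractions, the data are linearly equivalent to $s_0,\dots,s_M$. Explicitly,
\begin{equation}
s_j=\sum_{n=0}^N\gamma_n(-a_n)^jG_n\quad(j\le N),\qquad
\gamma_0=1,\quad
\gamma_{n\ge1}=\frac{2(-1)^n(N!)^2}{(N-n)!\,(N+n)!},
\label{moments}
\end{equation}
with $0^0=1$. For $j=N+1$ one adds $C\prod_{n=1}^Na_n$ to the sum.

The data are therefore ordinary moments of $d\nu/Q_N$, and $\Pocc/k^2$ is the integral of $Q_Nh$ against the same measure. Multiplication by a polynomial usually spoils the signs of the derivatives of a kernel. Here it does not, because the zeros of $Q_N$ sit at the poles of the Bose factor. Euler's product for $\sinh$ gives
\begin{equation}
Q_N(u)h(u)=T\,e^{-\sqrt u/2T}\prod_{n>N}\Bigl(1+\frac u{a_n}\Bigr)^{-1}.
\label{product}
\end{equation}
Every factor is the Laplace transform of a positive measure. Hence, for $u>0$,
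\begin{equation}
(-1)^j(Q_Nh)^{(j)}(u)>0\qquad\text{for all }N,j\ge0.
\label{CM}
\end{equation}
The case $N=0$, $j=2$ is the convexity used in Ref.~\cite{Zahed}.

For $0\le L\le M$, form the quadrature rule of degree $L$ from $s_0,\dots,s_L$. If $L=2r-1$, its nodes $v_i$ are the $r$ roots of
\begin{equation}
\det\bigl[s_{i+j+1}-v\,s_{i+j}\bigr]_{i,j=0}^{r-1}=0
\label{nodes}
\end{equation}
(the Gauss rule). If $L=2r$, they are $u_0$ and the $r$ roots of Eq.~(\ref{nodes}) with $s_j$ replaced by $s_{j+1}-u_0s_j$ (the Radau rule). The weights $w_i$ solve $\sum_iw_iv_i^j=s_j$ for $j\le L$. Set
\begin{equation}
R_L[f]=\sum_iw_i\,Q_N(v_i)f(v_i).
\end{equation}
We assume that $\nu$ has infinitely many support points, so that all these rules exist. For a finite set of lines, the inequalities below hold for every rule that exists.

Our first main result is
\begin{equation}
\boxed{\begin{aligned}
k^2R_L[h]&\le\Pocc\le k^2R_{L'}[h] &&(L\text{ odd},\ L'\text{ even}),\\
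k^2R_L[\phi]&\le\Psym\le k^2R_{L'}[\phi] &&(L-N=0,2,\dots;\ \ L'-N=1,3,\dots),
\end{aligned}}
\label{main}
\end{equation}
for all $0\le L,L'\le M$. \emph{The choice $\{L,L'\}=\{M-1,M\}$ is optimal: it gives the infimum and supremum over all positive measures on $[u_0,\infty)$ with the same data.} The one exception is the symmetric power at $M=N$. Its infimum is $k^2R_N[\phi]$, and it has no finite upper bound. Appendix~\ref{app:proof} proves these statements.

At level $(0,1)$ we have $R_0[f]=Sf(u_0)$ and $R_1[f]=Sf(\bar u)$. This is Eq.~(\ref{old}), with $\phi(u_0)$ in place of $T$. Any further gain therefore requires different inputs.

\subsection{One Matsubara frequency}
Level $(1,1)$ still uses two numbers, with $G_1$ replacing $C$. Here $s_0=G_0-G_1$ and $s_1=a_1G_1$, so
\begin{equation}
h(v_1)\le\frac{\Pocc}{k^2S}\le\frac{a_1+u_0}{a_1+v_1}\,h(u_0),\qquad
\phi(v_1)\le\frac{\Psym}{k^2S},\qquad
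v_1=\frac{a_1G_1}{G_0-G_1}.
\label{level11}
\end{equation}
Since $u/(u+a_1)$ is increasing and strictly concave, $u_0<v_1<\bar u$. Equation~(\ref{level11}) thus strictly improves three of the four bounds in Eq.~(\ref{old}), and it remains valid when $C=\infty$.

If $C$ is also known, level $(1,2)$ gives, for $(f,P)=(h,\Pocc)$ and for $(f,P)=(\phi,\Psym)$,
\begin{equation}
\begin{gathered}
f(v_1)\le\frac{P}{k^2S}\le(1-w)f(u_0)+wf(v_2),\\
v_2=\frac{(\bar u-u_0)(v_1+a_1)}{v_1-u_0}-a_1,\qquad
w=\frac{\bar u-u_0}{v_2-u_0}\in(0,1).
\end{gathered}\label{level12}
\end{equation}
All four endpoints now lie strictly inside those of Eq.~(\ref{old}). For the Falk--Bruch endpoint this follows from $(1-w)u_0+wv_2=\bar u$ and the strict concavity of $\phi$.

\subsection{Distance from the Planck spectrum}
Let $u_0=0$ and consider level $(2,2)$, which needs no sum rule. The Radau rule corresponds to a spectral measure $S[(1-w)\delta_0+w\delta_{E^2}]$. Its Matsubara values are $Z/(E^2+a_n)$ for $n\ge1$, where $Z=SwE^2$. Write $\kappa^2=wE^2$ and $m^2=(1-w)E^2\ge0$. Matching the data gives
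\begin{equation}
Z=\frac{3a_1}{G_2^{-1}-G_1^{-1}},\qquad
\kappa^2=\frac Z{G_0},\qquad
m^2=Z\bigl(G_1^{-1}-G_0^{-1}\bigr)-a_1.
\label{Zkm}
\end{equation}
Combining the resulting upper bound with the lower bound in Eq.~(\ref{level11}), we find
\begin{equation}
h\Bigl(\frac{\kappa^2}{1+m^2/a_1}\Bigr)\le\frac{\Pocc}{k^2S}
\le\frac{m^2T+\kappa^2h(\kappa^2+m^2)}{\kappa^2+m^2}.
\label{level22}
\end{equation}
With $Z=C$ instead, the same formula is Eq.~(\ref{level12}) at $u_0=0$. The right side is the Cable--Tajima spectrum of a cold plasma with plasma frequency $m$, in the limit of rare collisions~\cite{CableTajima}. That plasma therefore has the largest occupied power among all media with the same three inputs.

To compare with the Planck form, insert $h=\phi-\sqrt u/2$. Concavity gives $(1-w)\phi(0)+w\phi(E^2)\le\phi(\kappa^2)$, so the right side of Eq.~(\ref{level22}) exceeds $h(\kappa^2)$ by at most
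\[
\frac\kappa2\Bigl(1-\frac\kappa E\Bigr)=\frac m2\,y\sqrt{\frac{1-y}{1+y}},\qquad y=\frac\kappa E.
\]
The maximum is at $y=(\sqrt5-1)/2$ and equals $my^{5/2}/2<0.151\,m$. The excess is also at most $(1-w)T$, since $h$ is positive and decreasing. Thus, at every momentum,
\begin{equation}
0\le\frac{\Pocc}{k^2S}-\kappa\,n_B(\kappa/T)
\le\min\Bigl\{0.151\,m,\ \frac{m^2T}{\kappa^2+m^2}\Bigr\}.
\label{planck}
\end{equation}

\subsection{Rate of convergence}
Take $u_0=0$ and $M=N$. Let $W_N$ be the largest width that the optimal occupied interval can have, in units of the classical power $k^2ST$. Our second main result is
\begin{equation}
\boxed{\;W_N\equiv\sup_\nu\frac{|R_N[h]-R_{N-1}[h]|}{ST}
=\frac{\pi\beta+o(1)}{\ln N},\qquad N\to\infty.\;}
\label{rate}
\end{equation}
Here $\beta=0.280169\ldots$ is Bernstein's constant~\cite{Bernstein,Varga}, so $\pi\beta\simeq0.880$. Appendix~\ref{app:rate} gives the proof.

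The interval therefore shrinks to the true power for every finite positive measure. The worst case is slow because $h=T-|\omega|/2+\cdots$ has a cusp at zero frequency, and $N$ Matsubara values resolve that region only on the scale $\pi T/\ln N$. For a weakly coupled photon, Eq.~(\ref{planck}) shows that the interval is already narrow at $N=2$.

\section{Inputs from QCD current correlators}\label{sec:qcd}
For the full field write $G_n^{-1}=k^2+a_n+\Pi_n$, where $\Pi_n$ is the transverse self-energy at $\omega=i\omega_n$. Equation~(\ref{Zkm}) becomes
\begin{equation}
Z^{-1}=1+\frac{\Pi_2-\Pi_1}{3a_1},\qquad
\kappa^2=Z(k^2+\Pi_0),\qquad
m^2=\frac Z3\,(4\Pi_1-\Pi_2-3\Pi_0).
\label{selfenergy}
\end{equation}
At leading electromagnetic order, and to all orders in the strong coupling, the regulated self-energy is
\[
\Pi_n=c_0+c_1a_n-4\pi\alpha\int\frac{\rho_T\,du}{u+a_n}.
\]
Here $\rho_T$ is the total current density, and the subtraction constants $c_0,c_1$ do not depend on $n$. Both cancel in $m^2$. The other inputs, $Z$ and $\Pi_0$, need only the usual gauge-invariant charge renormalization.

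The Euclidean transverse current correlator is
\[
G_E(\tau,k)=\int_0^\infty d\omega\,\rho_T\,
\frac{\cosh[\omega(\tau-1/2T)]}{\sinh(\omega/2T)}.
\]
Integrating its kernel against $\cos\omega_n\tau$ over $0<\tau<1/T$ gives $2\omega/(\omega^2+a_n)$. With $3-4\cos x+\cos2x=8\sin^4(x/2)$, we obtain at order $\alpha$
\begin{equation}
m^2=4\pi\alpha\int_0^\infty\frac{\rho_T\,du}{u\,Q_2(u)}
=\frac{32\pi\alpha}{3}\int_0^{1/T}d\tau\,\sin^4(\pi T\tau)\,G_E(\tau,k).
\label{mass}
\end{equation}
The weight removes the $\tau^{-3}$ short-distance singularity of $G_E$. The QCD part of this integral can be computed on a lattice without analytic continuation, and without separating resonances from transport.

An inclusive continuum with $\rho_T\propto\omega^2$ makes $C$ diverge logarithmically~\cite{Zahed}, and the first bound in Eq.~(\ref{old}) then reduces to $\Pocc\ge0$. In contrast, any component with $\rho_T\le R\,\omega^2/(12\pi^2)$, for a constant $R$, adds at most
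\begin{equation}
\frac{\alpha R}{3\pi}\int_0^\infty\frac{du}{Q_2(u)}=\frac{16\pi\ln4}{9}\,\alpha RT^2
\end{equation}
to Eq.~(\ref{mass}), at any momentum. At fixed $k>0$ the interval~(\ref{planck}) has width $O(\alpha)$. The occupied interval in Eq.~(\ref{old}) keeps the width $T-k\,n_B(k/T)$ even for a free photon.

\section{Explicit bounds and comparisons}\label{sec:numbers}
We apply Eq.~(\ref{level12}) to the models of Ref.~\cite{Zahed}. The only extra input is $G_1$, which has a closed form in each model. Table~\ref{tab} collects the results. The new endpoints come from direct substitution and are rounded outward. The direct values are quoted from Ref.~\cite{Zahed}; we performed no numerical integration. All the full-field models have $k^2S=C=1$, so Eq.~(\ref{level12}) takes the form~(\ref{level22}) with $\kappa=k$ and $m^2=\Pi_1$, for both $h$ and $\phi$.

\begin{table}[ht]
\centering\small
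\begin{tabular}{lccc}
\hline\hline
Observable & Eq.~(\ref{old}) & Eq.~(\ref{level12}) & Direct~\cite{Zahed}\\\hline
QCD+leptons, occupied ($10^{-3}$ GeV) & $[5.663,\,150]$ & $[5.673,\,5.861]$ & $5.7514$\\
QCD+leptons, symmetric (GeV) & $[0.15,\,0.37067]$ & $[0.37051,\,0.37060]$ & $0.370587$\\
Bare $\rho$, occupied ($10^{-5}$ GeV) & $[0.954,\,1.841]$ & $[1.02,\,1.17]$ & $1.1388$\\
$e^+e^-$ plasma, $\Pocc/T$ & $[0.9503,\,1]$ & $[0.9503,\,0.9652]$ & $0.96086$\\
$e^+e^-$ plasma, $\mathcal B_L/T$ & $[1.8990,\,1.9008]$ & $[1.9007567,\,1.9007569]$ & $1.90075689$\\
Cold plasma, $\Pocc/T$ & $[0.581,\,1]$ & $[0.586,\,0.728]$ & $0.72713$\\
\hline\hline
\end{tabular}
\caption{Two-moment intervals and the intervals obtained by adding one Matsubara value. In the $\rho$ row both intervals use the two-pion threshold.}
\label{tab}
\end{table}

\subsection{QCD contributions}
The resonance-plus-Drude model at $T=0.15$~GeV and $k=0.73$~GeV has $\Pi_1\simeq7.861\times10^{-4}$~GeV$^2$ (Appendix~\ref{app:inputs}). Both occupied endpoints are now within $2\%$ of the direct value. The occupied interval narrows by a factor of about 770, and the symmetric interval by about 2800. For the $\rho$ contribution with a bare Maxwell kernel, the interval is six times narrower than the threshold-refined interval of Ref.~\cite{Zahed}.

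\subsection{Electron--positron plasma}
For the hard-thermal-loop response~\cite{Lemoine}, with $m_D^2=4\pi\alpha T^2/3$ and $y=\omega_1/k$,
\[
\Pi_1=\frac{m_D^2}2\bigl[y(1+y^2)\arctan(1/y)-y^2\bigr].
\]
At $k=\sqrt{4\pi\alpha}\,T/3$ this is $\Pi_1\simeq0.99995\,k^2$. The occupied interval narrows by a factor of about three. The interval for Lemoine's subtracted spectrum, $\mathcal B_L=2\Psym-k$, narrows by about four orders of magnitude.

\subsection{Cold collisional plasma}
For plasma frequency $\omega_p$ and collision rate $\eta$, one has $\Pi_1=\omega_p^2\omega_1/(\omega_1+\eta)$. The table uses $k=\omega_p=T$ and $\eta\to0^+$. In this limit the spectrum is the Radau measure, and the upper bound is an equality.

The optimality statements in this paper refer to exact data and to the class of all positive spectral measures. Further dynamical information could narrow the intervals. As in Ref.~\cite{Zahed}, the results concern equilibrium at one epoch and do not address the later evolution of the field.

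\appendix
\section{Complete monotonicity, quadrature and optimality}\label{app:proof}
\subsection{Signs of the derivatives}
Write $h=\omega e^{-\omega/2T}/[2\sinh(\omega/2T)]$ and insert
\[
\sinh\frac\omega{2T}=\frac\omega{2T}\prod_{n\ge1}\Bigl(1+\frac{\omega^2}{a_n}\Bigr).
\]
This gives Eq.~(\ref{product}). For $c,a>0$,
\[
e^{-c\sqrt u}=\int_0^\infty e^{-ut}\,\frac{c\,e^{-c^2/4t}}{2\sqrt\pi\,t^{3/2}}\,dt,\qquad
\frac1{1+u/a}=\int_0^\infty e^{-ut}\,ae^{-at}\,dt.
\]
Both densities are normalized. Let $X$ be a sum of independent random variables, one with the first density at $c=1/2T$ and one with the second density for each $a_n$, $n>N$. Since $\sum1/a_n<\infty$, $X$ is almost surely finite and positive. Then $Q_Nh=T\langle e^{-uX}\rangle$, and $(-1)^j(Q_Nh)^{(j)}=T\langle X^je^{-uX}\rangle>0$ for $u>0$. This proves Eq.~(\ref{CM}).

For the symmetric kernel use $\phi=T+2T\sum_{n\ge1}u/(u+a_n)$. The function $uQ_N(u)/(u+a_n)$ is a polynomial of degree $N$ minus $a_nQ_N(-a_n)/(u+a_n)$. The number $Q_N(-a_n)$ vanishes for $n\le N$ and has sign $(-1)^N$ for $n>N$. The series converges locally uniformly for $\operatorname{Re}u>0$, so it can be differentiated term by term. For $j\ge N+1$,
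\begin{equation}
(-1)^{j-N-1}(Q_N\phi)^{(j)}(u)=2T\,j!\sum_{n>N}\frac{a_n|Q_N(-a_n)|}{(u+a_n)^{j+1}}>0.
\label{phisign}
\end{equation}

\subsection{The inequalities}
We use the standard existence theorem for Gauss and Radau rules~\cite{Gautschi}. Suppose a positive measure on $[u_0,\infty)$ has infinite support and finite moments through order $L$. Then the roots described at Eq.~(\ref{nodes}) are simple and exceed $u_0$, the weights are positive, and the rule integrates polynomials of degree at most $L$ exactly. We apply this to $d\nu/Q_N$.

Let $F=Q_Nf$, with $f=h$ or $\phi$. Let $p$ be the polynomial of degree at most $L$ that matches $F$ at every node and $F'$ at every node above $u_0$. These are $L+1$ conditions. The Hermite remainder formula gives, for each $u\ge u_0$ and some $\xi>u_0$,
\begin{equation}
F(u)-p(u)=\frac{F^{(L+1)}(\xi)}{(L+1)!}\,\Lambda(u),\qquad
\Lambda(u)=(u-u_0)^{\epsilon}\prod_{v_i>u_0}(u-v_i)^2\ge0.
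\label{hermite}
\end{equation}
Here $\epsilon=0$ for odd $L$ and $\epsilon=1$ for even $L$. The formula follows from Rolle's theorem, which needs only continuity at $u_0$. The square-root singularity of $h$ at zero is therefore harmless.

By Eqs.~(\ref{CM}) and (\ref{phisign}), $f-p/Q_N$ has a fixed sign on $[u_0,\infty)$. The sign is $(-1)^{L+1}$ for $h$, and $(-1)^{L-N}$ for $\phi$ when $L\ge N$. Exactness of the rule gives
\[
\int\frac p{Q_N}\,d\nu=\sum_iw_ip(v_i)=R_L[f].
\]
Integrating the pointwise inequality proves Eq.~(\ref{main}).

Once $p$ is fixed, the pointwise inequality can be integrated against any positive measure on $[u_0,\infty)$. It gives a bound that is linear in the data, so errors in the $G_n$ can be propagated directly.

\subsection{Optimality}
For $L=M$, the measure $\sum_iw_iQ_N(v_i)\delta_{v_i}$ reproduces all the data and attains $R_M[f]$.

For $L=M-1$, let $q=\sum_iw_iv_i^M$. The polynomial $\Lambda$ is monic of degree $M$ and vanishes at the nodes, so
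\[
d\equiv s_M-q=\int\frac{\Lambda}{Q_N}\,d\nu>0.
\]
The Hankel matrix multiplying $v$ in Eq.~(\ref{nodes}) is positive definite, and the roots are simple. The nodes and weights thus depend continuously on $s_0,\dots,s_{M-1}$. Under small changes of these moments the weights stay positive and the free nodes stay above $u_0$.

For $0\le t\le2d$ and large $U$, take the rule of degree $M-1$ for the moments $s_j-tU^{j-M}$, and add an atom of weight $tU^{-M}$ at $u=U$. This positive measure has moments $s_0,\dots,s_{M-1}$. Its $M$th moment is continuous in $t$ and equals $q+t+o(1)$, uniformly in $t$, as $U\to\infty$. By the intermediate value theorem it equals $s_M$ for some $t=t_U$, and $t_U\to d$.

After multiplication by $Q_N$, this measure has exactly the prescribed data. Its integral of $f$ is
\[
R_{M-1}[f]+o(1)+t_U\,U^{-M}Q_N(U)f(U).
\]
For $f=h$ the last term tends to zero. For $f=\phi$ it scales as $U^{N-M+1/2}$, so it vanishes if $M>N$ and diverges if $M=N$. This proves the statements following Eq.~(\ref{main}).

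\subsection{Related moment and bootstrap methods}
The two preceding subsections adapt the Chebyshev--Markov--Krein argument~\cite{KarlinStudden}. Gordon and Wheeler used it to bound thermodynamic averages by ordinary moments~\cite{Gordon}, which corresponds to $N=0$. Brankov and Tonchev give other higher-moment inequalities for the symmetric variance~\cite{Brankov}. Dividing a measure by a polynomial is the standard construction of rational Gauss rules, which Gautschi applied to the numerical evaluation of Bose--Einstein integrals~\cite{Gautschi}.

The symmetric power is the Matsubara sum $k^2T(G_0+2\sum_{n\ge1}G_n)$, so the second line of Eq.~(\ref{main}) is closely related to classical Pad\'e bounds on Stieltjes functions. The occupied power has no such representation. Its bounds rest on Eq.~(\ref{CM}).

For the quantum Fisher information, Huo~\cite{Huo} derives sharp envelopes from static correlators. That work also constructs a convergent Matsubara hierarchy and evaluates it by linear programming. Refs.~\cite{Lawrence,Abbott,Mutzel} bound general spectral integrals by numerical convex optimization, including noisy data. Equation~(\ref{main}) solves the exact-data problem of this type analytically for the magnetic kernels, with $p/Q_N$ as the optimal dual certificate. We are not aware of an earlier statement of the all-order occupied bounds or of Eq.~(\ref{rate}).

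\section{Asymptotic width of the optimal interval}\label{app:rate}
Set $T=1$. Let $\V$ be the real space of functions $p(\omega^2)/Q_N(\omega^2)$ with $\deg p\le N$, and regard $h$ as an even function of real $\omega$. Write $\|\cdot\|$ for the supremum norm on $\mathbb R$, and define
\[
E_N=\min_{r\in\V}\|h-r\|,\qquad
\lambda=\lambda_N=2\sum_{n=1}^N\frac1{\omega_n}=\frac{\ln N}\pi+O(1).
\]
We show that $W_N=2E_N$ and $\lambda E_N\to\beta/2$, which together give Eq.~(\ref{rate}). Constants $c$ do not depend on $N$.

We use Bernstein's characterization of his constant~\cite{Bernstein,Revers}:
\begin{equation}
\beta=\inf\bigl\{\,\bigl\||x|-g(x)\bigr\|:\ g\text{ entire of exponential type at most }1\bigr\}.
\label{bernstein}
\end{equation}
The rescaling strategy and the function in Eq.~(\ref{limit}) below are modeled on his treatment of polynomial approximation.

\subsection{Reduction to uniform approximation}
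Two measures with the same $G_0,\dots,G_N$ agree on $\V$. Their integrals of $h$ then differ by at most $2SE_N$. Optimality of the interval gives $W_N\le2E_N$.

Conversely, the Hahn--Banach and Riesz theorems give a signed measure $\chi$ on the compact interval $0\le u\le\infty$ that has total variation one, annihilates $\V$, and satisfies $\int h\,d\chi=E_N$. Let $\chi_\pm$ be its positive and negative parts. Since $1\in\V$, each has mass $1/2$. For $0<\epsilon<1$, the probability measures
\[
\nu_\pm=2(1-\epsilon)\chi_\pm+\epsilon\,e^{-u}du
\]
agree on $\V$, and their integrals of $h$ differ by $2(1-\epsilon)E_N$. Because $\chi_\pm$ are mutually singular, at least one of $\nu_\pm$ has no atom at infinity, and Appendix~\ref{app:proof} applies to it. Its minorant and majorant $p/Q_N$ belong to $\V$ and, by continuity, bound $h$ on all of $[0,\infty]$. Its interval therefore contains both integrals. Letting $\epsilon\to0$ gives $W_N\ge2E_N$.

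\subsection{The Matsubara phase}
Define
\[
\theta_N(\zeta)=2\sum_{n=1}^N\arctan\frac\zeta{\omega_n},\qquad
e^{i\theta_N(\zeta)}=\prod_{n=1}^N\frac{\omega_n+i\zeta}{\omega_n-i\zeta}.
\]
Then $\cos\theta_N\in\V$. For $|\zeta|\le\omega_1/2$ we have $|\theta_N(\zeta)-\lambda\zeta|\le c|\zeta|^3$, so
\begin{equation}
\theta_N(z/\lambda)\to z\quad\text{locally uniformly in }\mathbb C.
\label{phase}
\end{equation}
Let $\Gamma$ be the positively oriented boundary of the sector $|\arg\zeta|<\pi/4$. For $\zeta\in\Gamma$ with $|\zeta|=t$,
\begin{equation}
|\im\theta_N(\zeta)|=\sum_{n=1}^N\artanh\frac{\sqrt2\,t\omega_n}{t^2+\omega_n^2}
\ge\frac{\lambda t}{\sqrt2\,(1+t^2/\omega_1^2)}
\ge\frac\lambda3\min\Bigl\{t,\frac{\omega_1^2}t\Bigr\}.
\label{imphase}
\end{equation}
Also $|\cos\theta_N|\ge\sinh|\im\theta_N|$. Hence $\cos\theta_N$ has no zero on $\Gamma$, and it tends to $(-1)^N$ at infinity.

\subsection{Removing the smooth part of the kernel}
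Let $N\ge2$ and $\tilde h(\zeta)=\zeta n_B(\zeta)-1/Q_2(\zeta^2)$. This function is analytic on the closed sector. It equals $-\zeta/2+O(\zeta^2)$ near zero and is $O(\zeta^{-4})$ at infinity. For real $\omega$ define
\begin{equation}
e_N(\omega)=\frac{\cos\theta_N(\omega)}{\pi i}\int_\Gamma
\frac{\tilde h(\zeta)\,\zeta\,d\zeta}{\cos\theta_N(\zeta)\,(\zeta^2-\omega^2)}.
\end{equation}
It is real by conjugation symmetry. Cauchy's formula gives
\[
\tilde h(|\omega|)-e_N(\omega)=\frac1{\pi i}\int_\Gamma
\frac{\tilde h(\zeta)\,\zeta}{\cos\theta_N(\zeta)}\,
\frac{\cos\theta_N(\zeta)-\cos\theta_N(\omega)}{\zeta^2-\omega^2}\,d\zeta.
\]
The last quotient is a linear combination of $[(\zeta^2+a_n)(\omega^2+a_n)]^{-1}$ with $1\le n\le N$, so the right side is in $\V$. Since $1/Q_2\in\V$, we have $h-e_N\in\V$. Thus $E_N$ is also the distance from $e_N$ to $\V$.

Now rescale:
\[
\lambda e_N(x/\lambda)=\frac{\cos\theta_N(x/\lambda)}{\pi i}\int_\Gamma b_N(z)\frac{z^2\,dz}{z^2-x^2},
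\qquad
b_N(z)=\frac{\lambda\tilde h(z/\lambda)}{z\cos\theta_N(z/\lambda)}.
\]
We claim that $b_N\to-1/(2\cos z)$ in $L^1(\Gamma)$. On bounded parts of $\Gamma$ the convergence is uniform, by Eq.~(\ref{phase}). For $1\le|z|\le\lambda\omega_1$, Eq.~(\ref{imphase}) gives the integrable bound $|b_N|\le c/\sinh(|z|/3)$. On the rest of $\Gamma$, Eq.~(\ref{imphase}) and $\sinh y\ge y^3/6$ give
\[
\int_{|z|\ge\lambda\omega_1}|b_N|\,|dz|
\le c\lambda\int_{\omega_1}^\infty t^{-5}\Bigl(\frac t\lambda\Bigr)^3dt=O(\lambda^{-2}).
\]
This proves the claim.

On $\Gamma$, $z^2$ is imaginary, so $|z^2/(z^2-x^2)|\le1$. The contour integral therefore converges uniformly in real $x$, to a limit that vanishes as $|x|\to\infty$. The factor $\cos\theta_N(x/\lambda)$ is bounded by one and converges locally uniformly to $\cos x$. Rotating $\Gamma$ onto the imaginary axis in the limiting integral, we obtain
\begin{equation}
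\lambda e_N(x/\lambda)\to e_\infty(x)\equiv\frac{\cos x}\pi\int_0^\infty\frac{t^2\,dt}{(t^2+x^2)\cosh t}
\quad\text{uniformly on }\mathbb R.
\label{limit}
\end{equation}

From $\int_0^\infty dt/\cosh t=\pi/2$ and $\int_0^\infty x^2dt/(t^2+x^2)=\pi|x|/2$,
\[
e_\infty(x)+\frac{|x|}2=\frac{\cos x}2+\frac{x^2}\pi\int_0^\infty\frac{\cosh t-\cos x}{(t^2+x^2)\cosh t}\,dt.
\]
Use $\cosh t-\cos x=2\sinh\frac{t+ix}2\sinh\frac{t-ix}2$ and $|\sinh(y/2)/y|\le ce^{|y|/2}/(1+|y|)$ for complex $y$. The integrand is then entire in $x$ and bounded by $c(1+|x|)^2e^{|x|}(1+t)^{-2}$. The right side is thus entire of exponential type at most one, and Eq.~(\ref{bernstein}) gives
\begin{equation}
\inf_g\|e_\infty-g\|=\beta/2.
\label{dist}
\end{equation}
The infimum is over the same class of entire functions. Since $e_\infty$ is bounded, only those $g$ that are bounded on $\mathbb R$ matter.

\subsection{Lower limit}
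Let $r_N\in\V$ be a best approximation to $e_N$. Then $\|\lambda r_N\|\le2\|\lambda e_N\|\le c$. The product $r_Ne^{i\theta_N}$ is bounded and analytic in the upper half-plane, so $|r_N|\le\|r_N\|\,|e^{-i\theta_N}|$ there. The conjugate bound holds in the lower half-plane.

By Eq.~(\ref{phase}), the functions $\lambda r_N(z/\lambda)$ are analytic and uniformly bounded on each disk for large $N$. Choose a subsequence that realizes $\liminf\lambda E_N$. By Montel's theorem, a further subsequence converges to an entire function $g$ with $|g(z)|\le ce^{|\im z|}$. Equations~(\ref{limit}) and (\ref{dist}) give
\[
\beta/2\le\|e_\infty-g\|\le\liminf\lambda E_N.
\]

\subsection{Upper limit}
Write $\sinc x=\sin x/x$. For fixed real $y$,
\[
\frac{\sin[\theta_N(x/\lambda)-\theta_N(y/\lambda)]}{x-y}\to\sinc(x-y)
\]
uniformly on $\mathbb R$, by Eq.~(\ref{phase}) and the common bound $1/|x-y|$. As a function of $\omega=x/\lambda$, the left side is rational and vanishes at infinity. Its only possible poles are simple ones at $\pm i\omega_n$, $1\le n\le N$. Its even part therefore lies in $\V$. Since $e_\infty$ is even, Eq.~(\ref{limit}) implies $\limsup\lambda E_N\le d_*$, where $d_*$ is the distance in $C_0(\mathbb R)$ from $e_\infty$ to the span of the translates of $\sinc$.

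By the Hahn--Banach theorem, there is a measure $\chi$ on $\mathbb R$, of total variation at most one, that annihilates these translates and has $\int e_\infty d\chi=d_*$. Its Fourier transform vanishes on $[-1,1]$. Let $g$ be of exponential type at most one and bounded on $\mathbb R$. By the Paley--Wiener theorem, the integrable function $g((1-\epsilon)x)\sinc^2(\epsilon x/2)$ has its Fourier transform supported in $[-1,1]$. Its integral against $\chi$ is therefore zero. Dominated convergence as $\epsilon\to0$ gives $\int g\,d\chi=0$, and hence $d_*\le\|e_\infty-g\|$. Equation~(\ref{dist}) now gives $d_*\le\beta/2$. This completes the proof of Eq.~(\ref{rate}).

\section{Matsubara values for the QCD models}\label{app:inputs}
The parameters of Ref.~\cite{Zahed} at the benchmark are $m_\pi=0.13957$, $f_\rho=0.156$, $m_\rho=0.759630$ and $\Gamma_\rho=0.266759$, all in GeV. Put $u_\pi=k^2+4m_\pi^2$, $u_*=k^2+m_\rho^2$, $\Delta=m_\rho\Gamma_\rho$ and $A=4\pi\alpha f_\rho^2m_\rho^2\simeq1.28774\times10^{-3}$~GeV$^4$. The Breit--Wigner integrals reduce to
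\begin{equation}
J(a)=\int_{u_\pi}^\infty\frac{\Delta\,du}{\pi[(u-u_*)^2+\Delta^2](u+a)}
=\frac{(u_*+a)\vartheta-\Delta\ln[(u_\pi+a)/D]}{\pi[(u_*+a)^2+\Delta^2]},
\end{equation}
where $u_\pi-u_*+i\Delta=De^{i\vartheta}$ with $D>0$ and $0<\vartheta<\pi$. In GeV$^{-2}$, $J(-k^2)\simeq1.68677$, $J(0)\simeq0.75849$ and $J(a_1)\simeq0.41818$.

The Drude parameters are $\sigma_Q=0.00611342\,T$, $\tau_Q=1/T$, $\sigma_\ell=100\,T$ and $\sigma_\ell/\tau_\ell=4\pi\alpha T^2/9$. For the full field,
\begin{align*}
\Pi_1&=\frac{\omega_1\sigma_Q}{1+\omega_1\tau_Q}+\frac{\omega_1\sigma_\ell}{1+\omega_1\tau_\ell}+A[J(0)-J(a_1)]\\
&\simeq(1.187+2.292+4.382)\times10^{-4}\ \mathrm{GeV}^2.
\end{align*}

The $\rho$ contribution with a bare kernel has $u_0=u_\pi$, $S=0.0080478$~GeV$^{-2}$ and $C=0.0065319$~\cite{Zahed}. Partial fractions give
\[
G_1=\frac C{k^2+a_1}-\frac{A[J(-k^2)-J(a_1)]}{(k^2+a_1)^2}\simeq3.7873\times10^{-3}\ \mathrm{GeV}^{-2}.
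\]
Equation~(\ref{level12}) then has $v_1\simeq0.7896$~GeV$^2$, $v_2\simeq0.996$~GeV$^2$ and $w\simeq0.521$.

\end{document}
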